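\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{remk}{Remark}

\begin{document}
\title{Fundamental Limits of Cache-Aided Interference Management\\ Beyond One-Shot Delivery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Gaussian network with $K_T$ transmitters, $K_R$ receivers and a fixed generic channel. Each bit of a library is cached, uncoded, at $t_T$ transmitters and $t_R$ receivers on average. One-shot linear delivery achieves a sum degrees-of-freedom (sum-DoF) of order $t_T+t_R$. We remove every restriction on the delivery and determine, for all network and cache sizes, the extra delivery time caused by interference up to a polynomial factor. When every bit is replicated equally, the factor is $t_T(t_T+t_R+1)$, whatever the size of the network. In a $K\times K$ network the result shows that (i) a sum-DoF of $K\big(1-1/\binom{t_T+t_R+1}{t_T}\big)$ is achievable, (ii) for large $K$ no uncoded placement reduces this loss by more than a factor of about $t_T(t_R+1)$, and (iii) an aggregate cache of $\log_2K+O(\log\log K)$ libraries is necessary and sufficient for a sum-DoF of $K-O(1)$, with half of it on each side. Earlier schemes need an aggregate cache linear in $K$.

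The achievable scheme aligns interference on a virtual channel whose gains are commuting operators on an exterior algebra. A differential operator then maps the virtual channel onto the physical one without loss. The converse averages a family of cut bounds, and their sum counts nearly the same subsets as the interference dimension of the scheme.
\end{abstract}

\section{Introduction}

Caches can reduce interference in two ways. Content stored at several transmitters can be sent cooperatively, and content stored at a receiver can be subtracted there. The basic question is how much the two mechanisms achieve together.

Receiver caching for a shared link was introduced in \cite{man}, and extended to several servers in \cite{multi}. Transmitter caching for the interference channel was studied in \cite{manic,sts,girgis1}. Naderializadeh, Maddah-Ali and Avestimehr \cite{nma} placed caches on both sides. They showed that the sum-DoF of one-shot linear delivery is $\min\{t_T+t_R,K_R\}$ to within a factor of 2; see \cite{lbe} for a sharper one-shot converse. For time-varying channels, interference alignment does better. Hachem, Niesen and Diggavi \cite{hnd} obtained the DoF within a factor of 13.5, using a scheme that ignores transmitter cooperation. Xu, Tao and Liu \cite{xtl} combined alignment with zero-forcing and obtained factors of 2 or 12, depending on the network; see also \cite{roig}. Related combinations appear in cooperative interference channels \cite{comp} and wireless MapReduce \cite{bww,bw}.

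A constant factor says little about the role of the caches in a large network. Take $K_T=K_R=K\to\infty$ with $t_T$ and $t_R$ fixed. The schemes of \cite{hnd,xtl} then give each receiver $1-1/(t_R+2)$ DoF, for every value of $t_T$. The trivial upper bound of $1$ is already within a factor of 2. The informative quantity is the \emph{loss} relative to interference-free delivery.

In this paper, we determine this loss up to a polynomial factor in the model of \cite{nma}, with uncoded prefetching, a fixed channel and arbitrary delivery. In the limit above, the loss drops from $1/(t_R+2)$ to $1/\binom{t_T+t_R+1}{t_T}$. For comparable $t_T$ and $t_R$, it is therefore exponentially small in the aggregate cache size, and the converse shows that the exponent is the right one.

The scheme rests on one identity in an exterior algebra. The identity confines the interference from all subsets of transmitters and receivers to one small subspace. It holds on a virtual channel, obtained by adding commuting nilpotent operators to the gains, and Taylor's formula transfers it to the physical channel. The last step uses asymptotic alignment \cite{cj} in its number-theoretic form \cite{real,compound}.

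The converse combines two known ideas. The first is the acyclic bound for uncoded placement \cite{wtp,yma}. The second is that $a$ receivers can reconstruct the signals of $a$ transmitters \cite{sts,xtl,girgis2,bww}. What is new there is the comparison with the scheme.

Section \ref{sec:model} gives the model and Section \ref{sec:result} the result. Sections \ref{sec:ach} and \ref{sec:conv} prove achievability and the converse. Section \ref{sec:conc} lists what remains open.

\section{Problem Formulation}\label{sec:model}

\subsection{Problem Overview}

A library holds $N\ge K_R$ files of $F$ independent uniform bits each. Each transmitter can store $M_TF$ bits and each receiver $M_RF$ bits. The caches are filled first. Then each receiver requests a file, and the transmitters deliver all the requests. We write
\[
t_T=\frac{K_TM_T}{N}\ge1,\qquad t_R=\frac{K_RM_R}{N}<K_R,\qquad \mu_T=\frac{M_T}{N},\qquad \mu_R=\frac{M_R}{N}.
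\]
To shorten formulas, we put $L=K_T$, $K=K_R$ and $L'=\min\{L,K\}$. Also $[n]=\{1,\dots,n\}$, and $H_b$ is the binary entropy function. Logarithms are to base 2.

\subsection{Detailed Problem Description}

At each channel use, receiver $k$ observes
\[
Y_k=\sum_{\ell=1}^{L}h_{k\ell}X_\ell+Z_k .
\]
The noises $Z_k\sim\mathcal{CN}(0,1)$ are independent across receivers and time. Each transmitter has average power at most $P$. The matrix $\mathbf H=(h_{k\ell})\in\mathbb C^{K\times L}$ is fixed and known to all nodes.

\emph{Prefetching Phase:} Each node stores a subset of the library bits. As in \cite{nma}, every bit is stored by at least one transmitter. A bit has \emph{type} $(p,t)$ if exactly $p$ transmitters and $t$ receivers store it. The \emph{profile} $\lambda$ of a placement is the distribution of the type of a uniformly random library bit. The memory constraints imply
\begin{equation}\label{eq:mem}
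\E_\lambda[p]\le t_T,\qquad \E_\lambda[t]\le t_R .
\end{equation}
For integer $t_T$ and $t_R$, a placement is \emph{regular} if every bit has type $(t_T,t_R)$. The placement of \cite{nma} is regular.

\emph{Delivery Phase:} Each transmitter sends $T$ symbols, which may be any function of its cache, the demands and $\mathbf H$. Each receiver decodes from its cache and its received symbols.

\begin{defi}
A delivery time $\tau$ is achievable if the following holds for every $\varepsilon>0$ and all large $P$. There are codes with $F\to\infty$ and $T\le(\tau+\varepsilon)F/\log P$ whose error probability vanishes for every demand vector. Let $\tau^*$ be the least achievable delivery time under the memory constraints. Let $\tau(\lambda)$ be the least achievable delivery time among placements whose profiles tend to $\lambda$. The sum-DoF is $\DoF^*=K(1-\mu_R)/\tau^*$.
\end{defi}

Interference-free delivery corresponds to $\tau^*=1-\mu_R$ and $\DoF^*=K$.

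\section{Main Result and its Implications}\label{sec:result}

For a type with $p+t<K$, define
\begin{align}
J(p,t)&=\sum_{i\ge p-1}\binom{L'-1}{i}\binom{K-L'}{p+t-i},\label{eq:J}\\
n(p,t)&=\binom Lp\binom{K-1}{t}+\binom{L-1}{p-1}\binom{K-1}{t+1},\label{eq:n}\\
\pi(p,t)&=\frac{J(p,t)}{n(p,t)-J(p,t)} .\nonumber
\end{align}
For $p+t\ge K$, put $\pi(p,t)=0$. The number $J$ counts the $(p+t)$-subsets of $\{2,\dots,K\}$ that have at least $p-1$ elements in $\{2,\dots,L'\}$. Hence $J$ is at most the second term of \eqref{eq:n}, which gives
\begin{equation}\label{eq:Dlow}
n-J\ge\binom Lp\binom{K-1}{t}.
\end{equation}

\begin{theo}\label{thm}
For all $K_T$ and $K_R$, almost every $\mathbf H$, and every profile $\lambda$,
\begin{equation}\label{eq:main}
\E_\lambda\!\left[\Big(1-\frac tK\Big)\Big(1+\frac{\pi(p,t)}{p(p+t+1)}\Big)\right]
\;\le\;\tau(\lambda)\;\le\;
\E_\lambda\!\left[\Big(1-\frac tK\Big)\big(1+\pi(p,t)\big)\right].
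\end{equation}
Moreover, $\tau^*$ lies between the minima of the two sides over the profiles that satisfy \eqref{eq:mem}.
\end{theo}

The theorem has the following consequences. The corollaries are proved in Appendix \ref{app:cor}.

\begin{enumerate}
\item (\emph{The cost of interference}) For regular placements, the best per-receiver DoF is at least $1-J/n$, evaluated at $(t_T,t_R)$. The resulting excess delivery time over $1-\mu_R$ is optimal within the factor $t_T(t_T+t_R+1)$. For the optimized placement, a linear program gives $\tau^*-(1-\mu_R)$ within the factor $K^2$. This is because $p(p+t+1)\le K^2$ whenever $\pi(p,t)>0$.

\item (\emph{The two kinds of cache reinforce each other})
\begin{cor}\label{cor1}
Let $K_T=K_R=K$, let $t_T$ and $t_R$ be integers, and put $\Gamma=\binom{t_T+t_R+1}{t_T}$. For every $K$,
\[
\DoF^*\ge K\Big(1-\frac1\Gamma\Big).
\]
For fixed $t_T$ and $t_R$, over all uncoded placements,
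\[
\limsup_{K\to\infty}\frac{\DoF^*}{K}\le1-\frac1{t_T(t_R+1)\Gamma+1}.
\]
\end{cor}

\item (\emph{A logarithmic aggregate cache is necessary and sufficient})
\begin{cor}\label{cor2}
Let $K_T=K_R=K$, and fix $c>0$ and $\beta\in(0,1)$. Split an aggregate cache of $u$ libraries as $t_T=\beta u$ and $t_R=(1-\beta)u$. The infimum of the values of $u$ for which $\DoF^*\ge K-c$ is
\[
\frac{\log K}{H_b(\beta)}+O(\log\log K).
\]
\end{cor}
One-shot delivery and the scheme of \cite{hnd} both need $u=\Omega(K)$. In \cite{nma} the two sides are equally valuable because only their sum matters. Here the split matters too, and the equal split is best.

\item (\emph{Caches holding a fixed fraction of the library})
\begin{cor}\label{cor3}
Let $K_T=K_R=K$, and fix $\mu_T,\mu_R>0$ with $\mu_T+\mu_R<1$. Whenever $t_T$ and $t_R$ are integers, the best delivery time with a regular placement is
\[
1-\mu_R+2^{-K[H_b(\mu_T)+H_b(\mu_R)-H_b(\mu_T+\mu_R)]+O(\log K)} .
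\]
\end{cor}

\item (\emph{Connection to earlier schemes}) For $p=1$, the value $1-J/n$ is the DoF of \cite{hnd}. For $K=L=3$ and $(p,t)=(2,0)$, it gives the sum-DoF $18/7$ of \cite{manic}. For $p+t\ge K$, the scheme is that of \cite{nma}. With full libraries at $L\le K$ transmitters, it gives $1-\binom{K-L}{t+1}/\binom{K}{t+1}$ per receiver.
\end{enumerate}

\begin{remk}
Theorem \ref{thm} does not give the exact DoF, and its upper bound on the delivery time is not always the best known. For $p+t=K-1$, the scheme of \cite{xtl} is generally better. The converse also relies on uncoded placement, whereas the converses in \cite{hnd,xtl} allow coded placement.
\end{remk}

\begin{ex}
The table lists sum-DoF values for $K_T=K_R=20$ with regular placement. The last column comes from Lemma \ref{lem:cut}.
\begin{center}
\begin{tabular}{c|cccc}
$(t_T,t_R)$ & one-shot \cite{nma} & alignment \cite{hnd} & Theorem \ref{thm} & upper bound\\\hline
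$(2,1)$ & 3 & 13.79 & 17.17 & 18.79\\
$(4,3)$ & 7 & 16.67 & 19.880 & 19.981\\
$(5,5)$ & 10 & 17.91 & 19.9935 & 19.9993
\end{tabular}
\end{center}
\end{ex}

\section{Achievable Scheme}\label{sec:ach}

We treat the gains $h_{k\ell}$ as indeterminates. Let $R=\mathbb Q[h_{k\ell}]$, and let $\mathbb K$ be its field of fractions. Signals will be elements of the exterior algebra over $R$ with generators $g_1,\dots,g_L,e_1,\dots,e_K$. The \emph{$g$-degree} of a monomial is its number of $g$ factors. For an element $\xi$, let $\xi_j$ be its part of $g$-degree $j$.

Let $\partial_\ell$ and $\iota_k$ be the contractions dual to $g_\ell$ and $e_k$. They are antiderivations, and any two contractions anticommute. Put
\[
\mathbf h_\ell=\sum_kh_{k\ell}e_k,\qquad u_\ell=g_\ell-\mathbf h_\ell,\qquad \rho_k=\iota_k+\sum_\ell h_{k\ell}\partial_\ell .
\]
Then
\begin{equation}\label{eq:dual}
\rho_ke_j=\delta_{kj},\qquad\rho_ku_\ell=0,\qquad\partial_\ell e_j=0,\qquad\partial_\ell u_i=\delta_{\ell i}.
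\end{equation}
We write $e_\cS$ and $u_\cT$ for wedge products in increasing order. Finally, $\phi=\sum_k\phi_k\iota_k$, where the integers $\phi_k$ are chosen in Lemma \ref{lem:dim}.

\subsection{Description of the Achievable Scheme via an Example}

Take $K=L=3$ and $(p,t)=(2,0)$. Suppose for now that the gain from transmitter $\ell$ to receiver $k$ is $h_{k\ell}+N_{k\ell}$, where the operator $N_{k\ell}$ replaces a factor $e_k$ by $g_\ell$.

The data for receiver $k$ that is stored at transmitters $a$ and $b$ is sent in two streams, indexed by $i\in\{a,b\}$. Both are built from $\xi=\phi(e_k\wedge u_a\wedge u_b)$. We will arrange that receiver $j$ sees stream $i$ along
\[
h_{ji}\,\xi_0+g_i\wedge\rho_j\xi .
\]
By \eqref{eq:dual}, the second term vanishes for $j\ne k$. Moreover,
\[
\xi_0=\det(e_k,\mathbf h_a,\mathbf h_b)\,\phi(e_1\wedge e_2\wedge e_3).
\]
Thus all twelve interfering streams at a receiver lie along one vector. Its six desired streams have linearly independent second terms. Each receiver therefore uses six of seven dimensions, and the sum-DoF is $18/7$. It remains to remove the operators $N_{k\ell}$, which costs nothing because they commute.

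\subsection{Description of the General Achievable Scheme}

\subsubsection{Prefetching Phase}
A fraction $\lambda(p,t)$ of every file is given type $(p,t)$. As in \cite{nma}, this part is split evenly among all pairs of a $p$-set of transmitters and a $t$-set of receivers, and each piece is stored at those nodes. If $\lambda$ satisfies \eqref{eq:mem}, the memory constraints hold by symmetry.

\subsubsection{Delivery Phase}
The types are served one after another. Type $(p,K)$ needs no delivery.

Suppose that $p+t\ge K$ and $t<K$. Each piece is then unknown to at most $p-1$ unintended receivers. For almost every $\mathbf H$, its $p$ transmitters can zero-force it at those receivers without cancelling it at the intended one. All $K$ receivers are then served together at one DoF each.

From now on, fix a type with $p+t<K$. A \emph{label} is a triple $(\cS,\cT,i)$ with $\cS\subseteq[K]$, $|\cS|=t+1$, $\cT\subseteq[L]$, $|\cT|=p$ and $i\in\cT$. For $k\in\cS$, the label may carry data requested by receiver $k$ and stored at $\cT$ and at $\cS\setminus\{k\}$. To each label we assign the vectors
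\begin{equation}\label{eq:x}
x_\ell=\delta_{\ell i}\,\xi_0+g_i\wedge\partial_\ell\xi\quad(\ell\in[L]),\qquad\text{where }\xi=\phi(e_\cS\wedge u_\cT).
\end{equation}
They have exterior degree $p+t$. For $\omega$ of $g$-degree $j$, define
\[
N_{k\ell}\,\omega=\nu_j\;g_\ell\wedge\iota_k\omega,\qquad \nu_0=1,\quad\nu_j=-1/j\ \ (j\ge1).
\]

\begin{lem}\label{lem:id}
We have $x_\ell=0$ for $\ell\notin\cT$. For every receiver $k$,
\begin{equation}\label{eq:y}
y_k:=\sum_\ell(h_{k\ell}+N_{k\ell})x_\ell=h_{ki}\,\xi_0+g_i\wedge\rho_k\xi .
\end{equation}
The last term is zero if $k\notin\cS$, and equals $\pm g_i\wedge\phi(e_{\cS\setminus\{k\}}\wedge u_\cT)$ if $k\in\cS$.
\end{lem}

\begin{proof}
Both $\partial_\ell$ and $\rho_k$ anticommute with $\phi$. So \eqref{eq:dual} gives the first and last assertions. Next,
\[
\sum_\ell h_{k\ell}x_\ell=h_{ki}\xi_0+g_i\wedge\sum_\ell h_{k\ell}\partial_\ell\xi,
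\qquad N_{ki}\xi_0=g_i\wedge\iota_k\xi_0 .
\]
For $j\ge1$, the element $g_i\wedge\partial_\ell\xi_j$ has $g$-degree $j$. The operator $\sum_\ell g_\ell\wedge\partial_\ell$ multiplies elements of $g$-degree $j$ by $j$. Therefore
\[
\sum_\ell N_{k\ell}(g_i\wedge\partial_\ell\xi_j)
=-\frac1j\sum_\ell g_i\wedge g_\ell\wedge\iota_k\partial_\ell\xi_j
=\frac1j\,g_i\wedge\sum_\ell g_\ell\wedge\partial_\ell\iota_k\xi_j
=g_i\wedge\iota_k\xi_j .
\]
Adding these contributions gives \eqref{eq:y}.
\end{proof}

\begin{lem}\label{lem:dim}
There is a nonzero integer vector $(\phi_k)$ with the following properties.
\begin{enumerate}
\item[(a)] The vectors $\xi_0$, over all labels, span a space of dimension at most $J$ over $\mathbb K$.
\item[(b)] For each $k$, the vectors $g_i\wedge\rho_k\xi$, over all labels with $k\in\cS$, span a space of dimension at least $n-J$ over $\mathbb K$.
\end{enumerate}
\end{lem}

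\begin{proof}
See Appendix \ref{app:dim}.
\end{proof}

We now return to the physical channel. Let $\mathcal M$ be the $R$-module of elements of exterior degree $p+t$, and let $z$ be a new indeterminate.

\begin{lem}\label{lem:taylor}
There is an injective $\mathbb Q$-linear map $\Psi:\mathcal M\to R[z]$ such that
\[
\Psi\big((h_{k\ell}+N_{k\ell})\,\omega\big)=h_{k\ell}\,\Psi(\omega)\qquad\text{for all }k,\ell\text{ and }\omega\in\mathcal M .
\]
\end{lem}

\begin{proof}
For $\omega$ of $g$-degree $j$,
\[
N_{k\ell}N_{k'\ell'}\,\omega=-\nu_j\nu_{j+1}\;g_\ell\wedge g_{\ell'}\wedge\iota_k\iota_{k'}\omega .
\]
Exchanging the two index pairs changes two signs, so the operators $N_{k\ell}$ commute. Their matrices in the monomial basis are constant. Hence they commute with the derivatives $\partial/\partial h_{k'\ell'}$, which act on the coefficients. Put
\[
D=\sum_{k,\ell}N_{k\ell}\frac{\partial}{\partial h_{k\ell}} .
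\]
This operator raises the $g$-degree, so it is nilpotent and $e^{-D}$ is a bijection of $\mathcal M$. We have $[D,h_{k\ell}]=N_{k\ell}$ and $[D,N_{k\ell}]=0$. It follows that $e^{D}h_{k\ell}e^{-D}=h_{k\ell}+N_{k\ell}$, that is,
\[
e^{-D}(h_{k\ell}+N_{k\ell})=h_{k\ell}\,e^{-D}.
\]
Let $\Psi$ be $e^{-D}$ followed by the $R$-linear map that sends the basis monomials of $\mathcal M$ to distinct powers of $z$.
\end{proof}

The next lemma is the usual real alignment argument \cite{real,compound}.

\begin{lem}\label{lem:ria}
Consider finitely many streams. Each has an intended receiver and polynomials $v_1,\dots,v_L\in R[z]$, with $v_\ell=0$ unless transmitter $\ell$ knows its data. Call $\sum_\ell h_{k\ell}v_\ell$ its signature at receiver $k$. Suppose that at every receiver:
\begin{itemize}
\item the signatures of the unintended streams whose data it does not know span a space of dimension at most $B$ over $\mathbb Q$;
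\item the signatures of its $A$ intended streams are linearly independent modulo that space.
\end{itemize}
If $A+B\ge2$, then for almost every $\mathbf H$ all streams simultaneously achieve $1/(A+B)$ DoF each.
\end{lem}

\begin{proof}
See Appendix \ref{app:ria}.
\end{proof}

\subsection{Analysis of the Sum-DoF of the Proposed Achievable Scheme}

For each receiver $k$, use Lemma \ref{lem:dim}(b) to select $n-J$ labels with $k\in\cS$ whose vectors $g_i\wedge\rho_k\xi$ are independent over $\mathbb K$. Let $m(w)=\binom{w+KL}{KL}$ be the number of monomials in $R$ of degree at most $w$.

For each selected label and each such monomial $f$, create a stream for receiver $k$ with $v_\ell=\Psi(fx_\ell)$. By Lemma \ref{lem:id}, it uses only the transmitters in $\cT$. By Lemma \ref{lem:taylor}, its signature at any receiver $j$ is $\Psi(fy_j)$. Since $\Psi$ is injective, we may count dimensions before applying it.

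Fix a receiver $k$. It knows the data of every unintended stream with $k\in\cS$. Every other unintended stream gives $fy_k=fh_{ki}\xi_0$. These vectors have polynomial entries of degree at most $w+p+1$, and they lie in a $\mathbb K$-space of dimension at most $J$. Projection onto some set of at most $J$ coordinates is injective on that space. Their span over $\mathbb Q$ therefore has dimension at most
\[
B=J\,m(w+p+1).
\]
They also have $g$-degree zero. Modulo $g$-degree zero, the intended streams give the vectors $f\,g_i\wedge\rho_k\xi$. These are independent over $\mathbb Q$, and their number is
\[
A=(n-J)\,m(w).
\]
By Lemma \ref{lem:ria}, each receiver gets $A/(A+B)$ DoF. This tends to $(n-J)/n$ as $w\to\infty$.

The selected labels need not treat the pieces of a file equally. We therefore time-share evenly over all $L!\,K!$ relabelings of the nodes, which are all valid for almost every $\mathbf H$. Each receiver then gets equal amounts of all its missing pieces.

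A receiver is missing a fraction $1-t/K$ of the type-$(p,t)$ part of its file. That type thus takes time
\[
\lambda(p,t)\Big(1-\frac tK\Big)\frac{n}{n-J}=\lambda(p,t)\Big(1-\frac tK\Big)\big(1+\pi(p,t)\big).
\]
Summing over the types proves the upper bounds in Theorem \ref{thm}.

\section{Converse}\label{sec:conv}

The converse holds whenever all square submatrices of $\mathbf H$ are invertible. We first derive an inequality for one cut. We then average it over the nodes and demands, and finally over the size of the cut. For $a\in[L']$, put
\begin{equation}\label{eq:G}
G_a(p,t)=\frac1a\cdot\frac{\binom{K-a}{t+1}}{\binom Kt}\cdot\frac{\binom ap}{\binom Lp}.
\end{equation}

\begin{lem}\label{lem:cut}
For every $a\in[L']$, a code with profile $\lambda$ and vanishing error probability satisfies
\[
T\big(\log P+O(1)\big)\ge F\,\E_\lambda\Big[1-\frac tK+G_a(p,t)\Big]-o(F),
\]
where the $O(1)$ term depends only on $\mathbf H$, for $P\ge1$.
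\end{lem}

The next two subsections prove the lemma.

\subsection{A Bound for One Cut}

Fix distinct demands, an ordering $k_1,\dots,k_K$ of the receivers, and a set $\mathcal B$ of $a$ transmitters. Let $\mathcal A=\{k_1,\dots,k_a\}$. Let $\mathcal Q_k$ be the cache of receiver $k$, and let $\mathcal V_k$ be the set of bits of its requested file outside $\mathcal Q_k$.

Let $\mathcal W$ be the set of bits that, for some $j>a$,
\begin{itemize}
\item belong to the file requested by $k_j$,
\item are stored at none of $k_1,\dots,k_j$, and
\item are stored at no transmitter outside $\mathcal B$.
\end{itemize}
Let $\mathcal W^c$ be the rest of the library. We use the same symbols for sets of bits and for their values. Below, $Y_k$ and $Z_k$ denote sequences of length $T$, and $h(\cdot)$ is differential entropy.

For $k\in\mathcal A$ we have $\mathcal Q_k\cup\mathcal V_k\subseteq\mathcal W^c$. The power constraint and Fano's inequality give
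\begin{align*}
T(\log P+O(1))&\ge h(Y_k\mid\mathcal Q_k)-h(Z_k)\\
&=I(\mathcal V_k;Y_k\mid\mathcal Q_k)+h(Y_k\mid\mathcal Q_k,\mathcal V_k)-h(Z_k)\\
&\ge|\mathcal V_k|-o(F)+h(Y_k\mid\mathcal W^c)-h(Z_k).
\end{align*}
Summing over $k\in\mathcal A$ yields
\begin{equation}\label{eq:c1}
aT(\log P+O(1))\ge\sum_{k\in\mathcal A}|\mathcal V_k|+I(\mathcal W;Y_{\mathcal A}\mid\mathcal W^c)-o(F).
\end{equation}

Given $\mathcal W^c$, the signals of the transmitters outside $\mathcal B$ are known. The submatrix $\mathbf H_{\mathcal A,\mathcal B}$ is invertible. So each $Y_j$ with $j\notin\mathcal A$ is a known signal, plus a linear combination of $Y_{\mathcal A}$, plus noise of bounded variance. Thus $h(Y_j\mid Y_{\mathcal A},\mathcal W^c)\le h(Z_j)+T\,O(1)$, and
\begin{equation}\label{eq:c2}
I(\mathcal W;Y_{\mathcal A}\mid\mathcal W^c)\ge I(\mathcal W;Y_{[K]}\mid\mathcal W^c)-T\,O(1).
\end{equation}

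For $j>a$, the only bits of $\mathcal W$ that $k_j$ can store belong to the files requested by $k_{a+1},\dots,k_{j-1}$. From $Y_{[K]}$ and $\mathcal W^c$ one can therefore run the decoders of $k_{a+1},\dots,k_K$ in turn and recover $\mathcal W$. By Fano's inequality, \eqref{eq:c1} and \eqref{eq:c2},
\begin{equation}\label{eq:c3}
aT(\log P+O(1))\ge\sum_{k\in\mathcal A}|\mathcal V_k|+|\mathcal W|-o(F).
\end{equation}

\subsection{Averaging over Nodes and Demands}

Choose the distinct demands, the ordering and $\mathcal B$ independently and uniformly. The sum in \eqref{eq:c3} has mean $aF\,\E_\lambda[1-t/K]$.

For $j>a$, a bit of type $(p,t)$ in the file requested by $k_j$ lies in $\mathcal W$ with probability
\[
\frac{\binom{K-j}{t}}{\binom Kt}\cdot\frac{\binom ap}{\binom Lp}.
\]
Since $\sum_{j>a}\binom{K-j}{t}=\binom{K-a}{t+1}$, the mean of $|\mathcal W|$ is $aF\,\E_\lambda[G_a]$. Dividing \eqref{eq:c3} by $a$ proves Lemma \ref{lem:cut}. \qed

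\subsection{Comparison with the Achievable Scheme}

\begin{lem}\label{lem:avg}
For every type $(p,t)$,
\[
\frac1{L'}\sum_{a=1}^{L'}G_a(p,t)\ge\Big(1-\frac tK\Big)\frac{\pi(p,t)}{p(p+t+1)} .
\]
\end{lem}

\begin{proof}
We may assume $p+t<K$. Let $\mathcal F$ be the family of $(p+t+1)$-subsets of $[K]$ with at least $p$ elements in $[L']$. Classifying them by their $p$-th smallest element $a$ gives
\[
|\mathcal F|=\sum_{a=1}^{L'}\binom{a-1}{p-1}\binom{K-a}{t+1}
=p\binom Kt\binom Lp\sum_{a=1}^{L'}G_a(p,t).
\]
Exactly $J$ members of $\mathcal F$ contain the element $1$. By symmetry, the same holds for every element of $[L']$. Counting incidences gives $L'J\le(p+t+1)|\mathcal F|$. Hence
\[
\frac1{L'}\sum_aG_a(p,t)\ge\frac{1}{p(p+t+1)}\cdot\frac{J}{\binom Kt\binom Lp}.
\]
By \eqref{eq:Dlow}, the last fraction is at least $(1-t/K)\,\pi(p,t)$.
\end{proof}

Now average Lemma \ref{lem:cut} over $a$, apply Lemma \ref{lem:avg}, and let $F\to\infty$ and then $P\to\infty$. This gives the lower bound in \eqref{eq:main}. Lemma \ref{lem:cut} applies to each code with its own profile, and that profile satisfies \eqref{eq:mem}. The lower bound on $\tau^*$ follows as well, which completes the proof of Theorem \ref{thm}.

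\section{Concluding Remarks and Future Directions}\label{sec:conc}

With uncoded caches and unrestricted delivery, the cost of interference is now known up to a polynomial factor for every network and cache size. In a square network with balanced caches, each additional library of aggregate memory roughly halves this cost.

The exact value remains open. The most natural question is whether $1-1/\binom{t_T+t_R+1}{t_T}$ is the exact per-receiver DoF of large square networks. Our converse uses only the invertibility of submatrices of $\mathbf H$, and it may be the side that needs improving. The scheme also needs very high SNR, so it is of interest to find out how much of its gain survives at moderate SNR.

\appendices

\section{Proof of Lemma \ref{lem:dim}}\label{app:dim}

All vector spaces are over $\mathbb K$. Let $G$, $U$ and $E$ be the spans of the $g_\ell$, the $u_\ell$ and the $e_k$, respectively. Let $\theta:G\to E$ send $g_\ell$ to $\mathbf h_\ell$. Its rank is $L'$.

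\emph{Part (a).} This holds for every $\phi\ne0$. We have $\xi_0=\pm\phi(e_\cS\wedge\mathbf h_\cT)$. Since $\phi(\mathbf h_1)\neq0$, there is a basis $b_1,\dots,b_K$ of $E$ such that $b_1,\dots,b_{L'}$ span $\theta(G)$, $\phi(b_1)=1$, and $\phi(b_j)=0$ for $j>1$.

Each $e_\cS\wedge\mathbf h_\cT$ is a combination of monomials $b_{\mathcal Z}$ with $|\mathcal Z|=p+t+1$ and $|\mathcal Z\cap[L']|\ge p$. The contraction $\phi$ annihilates those with $1\notin\mathcal Z$. Exactly $J$ sets remain.

\emph{Part (b).} The coordinates of the vectors in question are polynomials in $(\phi_k)$ and the gains. It suffices to show, for each $k$, that the rank is at least $n-J$ when $\phi=\iota_k$. Indeed, each $k$ then has a minor of that size which is a nonzero polynomial. Some integer vector $(\phi_k)$ keeps all $K$ minors nonzero.

So let $\phi=\iota_k$. Let $E_0$ be the span of the $e_j$ with $j\ne k$, and let $U_0=U\cap\ker\phi$. By Lemma \ref{lem:id}, the vectors are $\pm g_i\wedge\phi(u_\cT)\wedge e_{\cS\setminus\{k\}}$.

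For $\eta\in\Lambda^{p-1}U_0$ we have $\phi(u_i\wedge\eta)=-h_{ki}\eta$. Also, $u_i\wedge\eta$ is a combination of the $u_\cT$ with $i\in\cT$. The span of our vectors therefore contains
\[
G\wedge\Lambda^{p-1}U_0\wedge\Lambda^tE_0 .
\]

Let $G_0=\ker(\iota_k\theta)$, which has dimension $L-1$. The map $\theta$ sends $G_0$ into $E_0$ with rank $L'-1$. Choose bases $g'_2,\dots,g'_L$ of $G_0$ and $e'_2,\dots,e'_K$ of $E_0$ with $\theta g'_j=e'_j$, where $e'_j=0$ for $j>K$. The vectors $u'_j=g'_j-e'_j$ then form a basis of $U_0$. Choose also $g'_1\in G\setminus G_0$.

The space above is the direct sum of two subspaces. The first is $g'_1\wedge\Lambda^{p-1}U_0\wedge\Lambda^tE_0$, of dimension $\binom{L-1}{p-1}\binom{K-1}{t}$. The second is
\[
\mathcal Y=G_0\wedge\Lambda^{p-1}U_0\wedge\Lambda^tE_0
\;\subseteq\;
\mathcal X=(\Lambda^pU_0\wedge\Lambda^tE_0)\oplus(\Lambda^{p-1}U_0\wedge\Lambda^{t+1}E_0).
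\]
By Pascal's rule, $\binom{L-1}{p-1}\binom{K-1}{t}+\dim\mathcal X=n$. It remains to prove that $\dim(\mathcal X/\mathcal Y)\le J$.

The space $\mathcal X$ has a basis of monomials $[P,Q]=u'_P\wedge e'_Q$. Here $P\subseteq\{2,\dots,L\}$, $Q\subseteq\{2,\dots,K\}$, $|P|\in\{p-1,p\}$ and $|P|+|Q|=p+t$. The space $\mathcal Y$ is spanned by the elements $(u'_j+e'_j)\wedge[P,Q]$ with $2\le j\le L$, $|P|=p-1$ and $|Q|=t$. Modulo $\mathcal Y$, we have the following relations.
\begin{enumerate}
\item If $j\in P\cap Q$, then $[P,Q]\equiv0$. Indeed, $[P,Q]$ equals $\pm(u'_j+e'_j)\wedge[P\setminus\{j\},Q]$ when $|P|=p$. It equals $\pm(u'_j+e'_j)\wedge[P,Q\setminus\{j\}]$ when $|P|=p-1$.
\item If $P\cap Q=\emptyset$, $|P|=p$, and $j\in P$ with $j\le K$, then $[P,Q]\equiv\pm[P\setminus\{j\},Q\cup\{j\}]$.
\item If $P\cap Q=\emptyset$ and $P$ contains some $j>K$, then $[P,Q]\equiv0$. For $|P|=p$, this holds because $e'_j=0$. For $|P|=p-1$, note that $L>K$ and $Q\neq\emptyset$. Relation 2 then moves an element of $Q$ into $P$, which reduces to the previous case.
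\end{enumerate}

Hence only monomials with $P\cap Q=\emptyset$ and $\mathcal Z=P\cup Q\subseteq\{2,\dots,K\}$ can be nonzero modulo $\mathcal Y$. Such a set $\mathcal Z$ has size $p+t$ and at least $p-1$ elements in $\{2,\dots,L'\}$. There are $J$ of these sets.

For fixed $\mathcal Z$, any two admissible sets $P$ are connected by adding and deleting single elements while the size stays in $\{p-1,p\}$. By relation 2, their monomials agree up to sign modulo $\mathcal Y$. Thus $\dim(\mathcal X/\mathcal Y)\le J$. \qed

\section{Proof of Lemma \ref{lem:ria}}\label{app:ria}

We use the following consequence of Kleinbock's theorem \cite[Theorem 1.1]{kleinbock}. Let $f_1,\dots,f_s$ be holomorphic on a connected open subset of $\mathbb C^d$, with $1,f_1,\dots,f_s$ linearly independent over $\mathbb R$. Then, at almost every point and for every $\varepsilon>0$, the inequality
\[
\Big|q_0+\sum_{j=1}^sq_jf_j\Big|\le\Big(\max_{j\ge1}|q_j|\Big)^{-(s-1)/2-\varepsilon}
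\]
has only finitely many integer solutions with $(q_1,\dots,q_s)\neq0$.

Put $r=A+B$. At a given receiver, list its $A$ intended signatures, followed by a basis of the interference space. Scale that basis so that all interfering signatures are integer combinations of it. The resulting polynomials $F_1,\dots,F_{r'}$, with $r'\le r$, have rational coefficients and are independent over $\mathbb Q$. They are therefore independent over $\mathbb R$.

Apply the theorem to the ratios $F_j/F_1$, and discard the null set where some nonzero integer combination of the $F_j$ vanishes. For almost every $(\mathbf H,z)$ and every $\varepsilon>0$, there is then a constant $c>0$ with
\begin{equation}\label{eq:dio}
\Big|\sum_jq_jF_j(\mathbf H,z)\Big|\ge c\,\|q\|_\infty^{-(r-2)/2-\varepsilon}\qquad\text{for all nonzero }q\in\mathbb Z^{r'}.
\end{equation}
By Fubini's theorem, almost every $\mathbf H$ admits a value of $z$ for which \eqref{eq:dio} holds at all receivers. Fix such a value.

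Let $Q=\lfloor P^{1/(r+3\varepsilon)}\rfloor$. At each channel use, each stream takes an integer value in $[-Q,Q]$. Transmitter $\ell$ sends the sum of these values, weighted by $v_\ell(\mathbf H,z)$ and multiplied by $c'\sqrt P/Q$. A small constant $c'$ ensures the power constraint.

After subtracting the streams it knows, a receiver sees $(c'\sqrt P/Q)\sum_jq_jF_j$ plus noise. Here $\|q\|_\infty=O(Q)$, and $q_1,\dots,q_A$ are its intended symbols. By \eqref{eq:dio}, distinct vectors $q$ give points at distance
\[
\Omega\big(\sqrt P\,Q^{-r/2-\varepsilon}\big),
\]
which tends to infinity with $P$. A symbol error can occur only when the noise exceeds half this distance. These events are independent over time, and their probability tends to zero as $P\to\infty$.

A Gilbert--Varshamov code on each stream corrects such errors at rate $(1-o(1))\log Q$. Letting $\varepsilon\to0$ gives $1/r$ DoF per stream. The argument holds for all data values, so it also covers repeated demands. \qed

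\section{Proofs of Corollaries \ref{cor1}--\ref{cor3}}\label{app:cor}

Throughout, $L=K$.

\emph{An achievable bound.} Let $p+t<K$. Then $J=\binom{K-1}{p+t}$, and
\[
n\ge\binom{K-1}{p}\binom{K-1}{t}+\binom{K-1}{p-1}\binom{K-1}{t+1}.
\]
Use $\binom{K-1}{i}\binom{K-1}{j}\ge\binom{K-1}{i+j}\binom{i+j}{i}$ in both terms, followed by Pascal's rule. This gives
\begin{equation}\label{eq:up}
\frac Jn\le\binom{p+t+1}{p}^{-1}.
\end{equation}

\emph{A converse bound.} Fix $\alpha\in(0,1)$ and put $a=\lfloor\alpha K\rfloor$. From \eqref{eq:G},
\[
G_a(p,t)=\frac{K-a}{a(t+1)}\prod_{i=0}^{t-1}\frac{K-a-1-i}{K-i}\prod_{i=0}^{p-1}\frac{a-i}{K-i}.
\]
Let $\psi(p,t)=\alpha^{p-1}(1-\alpha)^{t+1}/(t+1)$. If $p+t\le K^{1/3}$, then $G_a=(1+O(K^{-1/3}))\psi$. Otherwise, $\psi\le\max\{\alpha,1-\alpha\}^{K^{1/3}}=o(1/K)$. So, uniformly over all types,
\[
G_a\ge(1-o(1))\,\psi-o(1/K).
\]
On real $p\ge1$ and $t\ge0$, the function $\psi$ is log-convex, hence convex, and it decreases in each variable. Lemma \ref{lem:cut}, Jensen's inequality and \eqref{eq:mem} give
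\begin{equation}\label{eq:low}
\tau^*\ge1-\mu_R+(1-o(1))\,\frac{\alpha^{t_T-1}(1-\alpha)^{t_R+1}}{t_R+1}-o(1/K),
\end{equation}
uniformly in $t_T$ and $t_R$.

\emph{Corollary \ref{cor1}.} The first claim follows from \eqref{eq:up}. For the second, put $m=t_T+t_R$ and let $\alpha$ tend to $(t_T-1)/m$ in \eqref{eq:low}. At that value, $t_T-1$ is a mode of the binomial distribution with parameters $m$ and $\alpha$. Hence
\[
\alpha^{t_T-1}(1-\alpha)^{t_R+1}\ge\frac1{(m+1)\binom m{t_T-1}}=\frac1{t_T\Gamma}.
\]
Therefore $\liminf_K\tau^*\ge1+1/(t_T(t_R+1)\Gamma)$, which is the claim.

\emph{Corollary \ref{cor2}.} Use $p=\lfloor t_T\rfloor$, and mix $t=\lfloor t_R\rfloor$ and $t=\lceil t_R\rceil$ so that $\E[t]=t_R$. By \eqref{eq:up}, each type has per-receiver loss at most $u^{O(1)}2^{-uH_b(\beta)}$. So $u=\log K/H_b(\beta)+O(\log\log K)$ suffices.

Conversely, $\DoF^*\ge K-c$ implies $\tau^*-(1-\mu_R)\le c/(K-c)$. With $\alpha=\beta$, inequality \eqref{eq:low} then gives
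\[
\frac{2^{-uH_b(\beta)}}{u+1}=O(1/K).
\]
This forces $u\ge\log K/H_b(\beta)-O(\log\log K)$.

\emph{Corollary \ref{cor3}.} By \eqref{eq:n} and \eqref{eq:Dlow}, $n-J$ equals $\binom K{t_T}\binom K{t_R}$ up to a factor polynomial in $K$. Likewise, $J$ equals $\binom K{t_T+t_R}$ up to such a factor. The claim follows from \eqref{eq:main} and $\binom K{xK}=2^{KH_b(x)+O(\log K)}$. \qed

\end{document}
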